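\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{Credible Auctions with Retractable Offers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a seller who privately knows her cost, talks to bidders in private, and may break the rules of her auction as long as no single bidder notices. It is known that she cannot credibly run an optimal static auction. She can run an English auction, but it needs ever more rounds as the price grid becomes finer. We show that two calls to each bidder are enough, and that one is not. Each bidder submits a sealed offer and may later be asked to confirm or retract it. A bidder who retracts pays a fee and leaves a lower offer on the table. High and low values submit the same offer, in proportions that make the expected fee equal to the expected discount owed to a bidder who confirms. The auction attains the full-commitment profit exactly, with a continuum of values and without payments from the seller. We also show that if costs are bidder-specific and bidders can walk away from the outcome, no finite auction is credible and optimal. The construction extends to irregular distributions and to multiple units.
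\end{abstract}

\section{Introduction}\label{S:intro}

Houses, small businesses and supply contracts are often sold through private conversations. No bidder sees what the others offered, and none knows what it costs the seller to part with the good. We ask how much communication the seller needs to run a profit-maximizing auction in such a market. Take the owner of a house. She could name a reserve price and collect sealed bids. But once she holds a good bid, she would like to quote a higher reserve to the next bidder, who cannot tell that the figure has changed. She could instead raise the price in small steps and return to the bidders at every step. This removes the temptation, but the number of calls grows without bound as the steps shrink.

Following \citet{AL}, we call an auction \emph{credible} if the seller cannot gain from a deviation that no single bidder detects. \citet{BSY} introduce a private cost into this framework, assuming that the seller never pays the bidders. They prove that no static auction is then credible and optimal, that the Dutch auction may also fail, and that the English auction succeeds. This leaves open whether any auction with a bounded number of calls has both properties. With a continuum of values, the English auction is not a game of finite depth, and to our knowledge no such game was known to work.

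Our first main result settles this question: the least number of calls per bidder is two. In the first call, a bidder submits an offer consisting of a headline price, a fee and a fallback price. The seller then goes through the offers in order of priority and asks whether the bidder stands by the headline price. If he confirms, she must sell to him. If he retracts, he pays the fee, and she keeps the option of selling to him at the fallback price. We also prove that one call per bidder is never enough, even when the seller may tailor each message to earlier replies.

The auction works because it makes the seller's expected revenue equal to expected virtual surplus, however she behaves. She could achieve this with a two-part tariff that charges the winner his virtual value. However, the fixed part of this tariff is a fee for some values and a rebate for others. We remove the rebates by pairing each value that owes a fee with a higher value that is owed a rebate. Both submit the same offer, and the rebate becomes a discount in the headline price. To collect the fee, the seller must risk granting the discount, and the two cancel in expectation.

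Our second main result concerns the role of the fee, which a bidder may pay without winning. Suppose that bidders can refuse the final outcome, and that the seller's private information includes a separate cost of serving each bidder. Then no auction that ends after finitely many calls is credible and optimal. In this environment, binding fees reduce the number of calls from infinitely many to at most two.

We end by extending the construction to irregular value distributions and to sellers with several units. The seller's whole cost function may be private, provided that it makes bidders substitutes.

\paragraph{Related literature.} \citet{AL} assume that the cost is known. Among optimal auctions in which only the winner pays, they characterize the first-price auction as the credible static one and the ascending auction as the credible strategy-proof one. Our second result has the flavor of the latter characterization, but does not assume strategy-proofness. The closest paper to ours is \citet{BSY}. Their environment is a special case of ours, and we keep their restriction to nonnegative transfers. They also show that a public announcement of the reserve price restores static optimality. Our auction uses no public message.

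Another literature shortens credible auctions by cryptographic means, for a seller with a known cost \citep{FW,EFW,CFK,GZ}. Those auctions are strategy-proof, whereas ours is Bayesian incentive compatible and needs no cryptography. Other recent work studies shill bids \citep{KKR}, the privacy of losers \citep{NO}, and sellers who can revise the price after hearing the bids \citep{Sor}.

Aligning a principal's incentives through two-part tariffs is not new. \citet{DM} show that sell-out contracts can protect against a principal who misrepresents one agent's report to another. \citet{GH} study one buyer and a seller who learns her cost after contracting. They split the optimal payment into a price equal to the virtual value and a fixed transfer that has mean zero and is negative for high values. Proposition~\ref{P:rebates} applies their tariff to several bidders, and our main proof uses the same decomposition. What we add is a way to deliver the negative transfers without paying anyone. Pooling values to make a seller indifferent is familiar from \citet{BBM}, and the order in which our seller examines offers resembles the search rule of \citet{Wei}.

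Section~\ref{S:model} sets out the model. Section~\ref{S:fees} constructs the auction and shows that it cannot be shortened. Section~\ref{S:walk} studies bidders who can walk away. Section~\ref{S:ext} contains the extensions and Section~\ref{S:disc} concludes. Proofs omitted from the text are in the appendix.

\section{Model}\label{S:model}

\subsection{Setup}

\paragraph{Environment.} A seller offers one indivisible good to $n\ge2$ bidders. Bidder $i$ has a private value $\theta_i\in[0,1]$, drawn from a distribution $F_i$ with a continuous density $f_i>0$. Until Section~\ref{S:ext}, the virtual value
\[
\psi_i(\theta_i)=\theta_i-\frac{1-F_i(\theta_i)}{f_i(\theta_i)}
\]
is strictly increasing. The seller privately knows a vector $c\in\R^n_+$, where $c_i$ is her cost of serving bidder $i$. This vector has an arbitrary distribution $G$. The variables $c,\theta_1,\dots,\theta_n$ are independent.

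We speak of a \emph{common cost} if $c_1=\dots=c_n$ and this number has a positive density on $[0,1]$. \citet{BSY} study a common cost with identical $F_i$. We speak of \emph{bidder-specific costs} if $G$ has a positive density on $[0,\bar c]^n$ for some $\bar c>1$. Our positive results hold for every $G$.

\paragraph{Timing.} The seller contacts bidders one at a time. In a \emph{call}, she sends a private message to one bidder, who chooses one of the permitted replies. After finitely many calls, she chooses an allocation $x\in\{0,1\}^n$ with $\sum_ix_i\le1$, and transfers $t\in\R^n$. Bidder $i$'s \emph{observation} consists of his own calls and $(x_i,t_i)$. He sees nothing else, including when he was called.

\paragraph{Payoffs.} Bidder $i$ receives $\theta_ix_i-t_i$ and the seller receives $\sum_i(t_i-c_ix_i)$.

\paragraph{Strategies.} A \emph{protocol} consists of a rule for the seller and a strategy for each bidder. The rule selects the next call or the outcome as a function of $c$, a private random variable $\varepsilon$, and the calls so far. A strategy selects a reply as a function of the bidder's value and his own calls. All these maps are measurable on standard Borel spaces, and transfers are bounded.

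\paragraph{Equilibrium conditions.} We impose two conditions on every protocol. \emph{Incentive compatibility} requires that each bidder's strategy is a best response at every value, when everyone else follows the protocol. \emph{Voluntary participation} requires that each bidder has a strategy which ensures $x_i=t_i=0$.

An observation of bidder $i$ has an \emph{innocent explanation} if it would arise under the protocol for his true value and some $(c',\varepsilon',\theta'_{-i})$. A deviation by the seller is \emph{safe} if, with probability one, every bidder's observation has an innocent explanation.\footnote{\citet{BSY} require an explanation at every profile. Ignoring null events gives the seller more deviations, so our positive results also hold under their definition. Our impossibility results are stated for the definition in the text.} The protocol is \emph{credible} if there is no cost $c$ at which a safe deviation raises the seller's expected profit.

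\paragraph{Maximization problem.} A protocol is \emph{optimal} if it maximizes the seller's ex-ante expected profit among all protocols, credible or not. We look for protocols that are credible and optimal.

\subsection{Interpretation}

Credibility binds the seller only to what each bidder can check on his own. She may lie about her cost, invent rival bids, change the order of calls, and tell different bidders incompatible stories. On the other hand, if some sequence of messages and replies always leads to a sale under the protocol, then after that sequence she must sell.

A protocol is \emph{static} if each bidder is called once, with a message that does not depend on the others' replies. Transfers are \emph{nonnegative} if the seller never pays a bidder. As in \citet{BSY}, this allows losers to pay.

\section{Auctions with Fees}\label{S:fees}

\subsection{Benchmarks}

\paragraph{The seller can commit.} We use the following facts from \citet{Mye}. In any protocol, a bidder's interim utility equals his utility at value zero plus the integral of his interim probability of winning. His expected payment equals $\E[\psi_i(\theta_i)x_i]$ minus his utility at value zero. A protocol is therefore optimal if and only if value zero gets zero utility and the allocation almost surely maximizes $\sum_i(\psi_i(\theta_i)-c_i)x_i$. The optimal profit is $\E V^*(c)$, where
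\[
V^*(c)=\E\Big[\max\Big\{0,\ \max_i\big(\psi_i(\theta_i)-c_i\big)\Big\}\,\Big|\,c\Big].
\]

For a vector of \emph{scores} $z\in\R^n$, let $X(c,z)=\{i\}$ if $i$ is the lowest-indexed maximizer of $z_j-c_j$ and the maximum is strictly positive. Otherwise let $X(c,z)=\emptyset$. An optimal allocation serves $X(c,\psi(\theta))$, where $\psi(\theta)$ is the vector of virtual values. The following properties are immediate.
\begin{enumerate}
\item[(X1)] If $i\in X(c,z)$, then $z_i>0$, and $i$ remains selected when $z_i$ rises.
\item[(X2)] If $i\in X(c,z)$, $z'\le z$ and $z'_i=z_i$, then $i\in X(c,z')$.
\item[(X3)] If $z'\le z$ and $z'_i=z_i$ for all $i\in X(c,z)$, then $X(c,z')=X(c,z)$.
\end{enumerate}

When a single bidder is under discussion, we drop his index and write $\theta$ for his value. Let $Q(\theta)$ be the probability that he is selected, taken over $c$ and the other values. It is nondecreasing by (X1). Define
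\[
U(\theta)=\int_0^\theta Q(y)\,dy,\qquad T(\theta)=\theta Q(\theta)-U(\theta),\qquad \lambda(\theta)=T(\theta)-\psi(\theta)Q(\theta).
\]
Let $b=T/Q\in[0,\theta]$ where $Q>0$, and let $b=\psi$ where $Q=0$. Then $\lambda=(b-\psi)Q$. Since $Q$ is nondecreasing,
\begin{equation}\label{E:IC}
\theta Q(\theta')-T(\theta')=U(\theta')+(\theta-\theta')Q(\theta')\le U(\theta)\qquad\text{for all }\theta,\theta'.
\end{equation}

\begin{lemma}\label{L:lambda}
For every $\theta$, $\int_0^\theta\lambda\,dF\ge0$, with equality at $\theta=1$.
\end{lemma}
\begin{proof}
We have $\lambda f=(1-F)Q-fU$, so $\int_0^\theta\lambda\,dF=(1-F(\theta))U(\theta)$.
\end{proof}

\paragraph{The seller can pay rebates.} If transfers may be negative, the tariff of \citet{GH} solves the problem in one call.

\begin{proposition}\label{P:rebates}
Suppose that each bidder reports his value, the seller serves $X(c,\psi(\theta))$, and bidder $i$ pays $\lambda_i(\theta_i)+\psi_i(\theta_i)x_i$. This static protocol is credible and optimal.
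\end{proposition}
\begin{proof}
A report $\theta$ wins with probability $Q(\theta)$ and costs $T(\theta)$ in expectation, so \eqref{E:IC} gives incentive compatibility. Reporting zero ensures $x_i=t_i=0$. Under any safe deviation, the seller earns $\sum_i\lambda_i(\theta_i)+\sum_i(\psi_i(\theta_i)-c_i)x_i$. The first sum has mean zero by Lemma~\ref{L:lambda}, and the rule maximizes the second.
\end{proof}

Since $\lambda$ has mean zero, it is negative for some values unless it vanishes almost everywhere. The protocol therefore requires the seller to pay some losing bidders. We now dispense with these payments.

\subsection{Optimal Mechanisms}

Lemma~\ref{L:lambda} says that the values which owe fees lie below the values which are owed rebates, in a cumulative sense. We can therefore match each unit of fees with a unit of rebates at a higher value.

\begin{lemma}\label{L:pair}
For each bidder there are a Borel set $A\subset\R_+$ and strictly increasing maps $L,H:A\to[0,1]$ with the following properties.
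\begin{enumerate}
\item For every $a\in A$, $L(a)<H(a)$ and $\lambda(L(a))>0>\lambda(H(a))$.
\item For every measurable $g\ge0$,
\[
\int_{L(A)}g\,\lambda\,dF=\int_Ag(L(a))\,da,\qquad \int_{H(A)}g\,(-\lambda)\,dF=\int_Ag(H(a))\,da.
\]
\item For almost every $\theta\notin L(A)\cup H(A)$, $\lambda(\theta)=0$.
\end{enumerate}
\end{lemma}
The proof is in Appendix~\ref{A:pair}. We call $L(a)$ and $H(a)$ a \emph{pair}, and all other values \emph{unpaired}. Note that $Q(H(a))\ge Q(L(a))>0$, because $\lambda(L(a))\ne0$.

\begin{definition}\label{D:auction}
The \emph{retractable-offer auction} proceeds as follows.
\begin{enumerate}
\item Each bidder chooses one offer from a menu that does not depend on $c$. For each unpaired value $\theta$, the menu has a \emph{plain offer} with score $\psi(\theta)$ and price $b(\theta)$. For each $a\in A$, it has a \emph{retractable offer} with score $\psi(H(a))$ and
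\[
\text{headline price } b(H(a)),\qquad \text{fee }\frac{\lambda(L(a))}{Q(H(a))},\qquad \text{fallback price }\psi(L(a)).
\]
\item Let $z$ be the current scores. As long as $X(c,z)$ contains a bidder with an untested retractable offer, the seller \emph{tests} the lowest-indexed such bidder. That is, she calls him again and asks him to confirm or retract, telling him nothing else. Confirming leaves his score unchanged. Retracting lowers it to $\psi(L(a))$.
\item The seller serves $X(c,z)$. A bidder with a plain offer pays its price if he is served. A bidder who confirmed pays the headline price. A bidder who retracted pays the fee, plus the fallback price if he is served. All other bidders pay nothing.
\end{enumerate}
An unpaired value submits its own plain offer. Values $L(a)$ and $H(a)$ both submit offer $a$. If tested, $L(a)$ retracts and $H(a)$ confirms.
\end{definition}

\begin{lemma}\label{L:run}
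At every $c$ and every profile of values:
\begin{enumerate}
\item The auction serves $X(c,\psi(\theta))$.
\item A bidder who confirms is served, and a bidder with an untested retractable offer is not.
\item A bidder who submits offer $a$ is tested if and only if he would be served with value $H(a)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Scores never rise and never fall below virtual values. A bidder's score equals his virtual value unless he has an untested retractable offer. When the tests stop, $X(c,z)$ contains no such bidder, so (X3) gives part 1. A bidder who confirms is selected at that moment and keeps his score, so he remains selected by (X2). This gives part 2.

Until a bidder is tested, the run is the same whether his value is $L(a)$ or $H(a)$. With value $H(a)$, he is served if and only if he is tested, by part 2. This gives part 3.
\end{proof}

We can now state our main result.

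\begin{proposition}\label{P:main}
For every cost distribution $G$, the retractable-offer auction is credible and optimal. Each bidder is called at most twice, transfers are nonnegative, and no bidder pays more than his value.
\end{proposition}

\begin{proof}
We write $L$ and $H$ for $L(a)$ and $H(a)$ when the offer is clear.

\emph{Transfers.} The fee is positive. The price $b(\theta)$ lies in $[0,\theta]$ when $Q(\theta)>0$. A price equal to a virtual value is charged only when it is positive, by (X1), and it never exceeds the value. A bidder who retracts pays at most
\[
\frac{\lambda(L)}{Q(H)}+\psi(L)\le\frac{\lambda(L)}{Q(L)}+\psi(L)=b(L)\le L.
\]

\emph{Bidders' incentives.} Value zero is unpaired and has a nonpositive score. Its offer ensures $x_i=t_i=0$, which gives voluntary participation.

By Lemma~\ref{L:run}, the strategy of value $\theta$ wins with probability $Q(\theta)$, and offer $a$ is tested with probability $Q(H)$. The expected payment of an unpaired value, or of $H$, is thus $b(\theta)Q(\theta)=T(\theta)$. The expected payment of $L$ is
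\[
Q(H)\,\frac{\lambda(L)}{Q(H)}+Q(L)\psi(L)=T(L).
\]
A pure strategy specifies an offer and, if the offer is retractable, a reply to the test. Every such strategy is prescribed for some value. Incentive compatibility therefore follows from \eqref{E:IC}.

\emph{The seller's incentives.} Fix $c$ and a safe deviation. Let $e_i$ indicate that bidder $i$ is called a second time. Define
\[
d_i(\theta)=\frac{\lambda_i(\theta)}{Q_i(H(a))}\quad\text{if }\theta\in\{L(a),H(a)\},
\]
and $d_i(\theta)=0$ if $\theta$ is unpaired. We claim that, with probability one,
\begin{equation}\label{E:identity}
t_i=\psi_i(\theta_i)\,x_i+d_i(\theta_i)\,e_i .
\end{equation}
Since the deviation is safe, it suffices to check the observations that arise under the protocol. There are four cases.
\begin{itemize}
\item With a plain offer, $t_i=b(\theta_i)x_i$. For almost every unpaired value $\lambda=0$, and hence $b=\psi$.
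\item With an untested retractable offer, $x_i=t_i=e_i=0$.
\item After a confirmation, $x_i=1$ by Lemma~\ref{L:run}, and $t_i=b(H)=\psi(H)+\lambda(H)/Q(H)$.
\item After a retraction, $t_i=\psi(L)x_i+\lambda(L)/Q(H)$.
\end{itemize}

Next, fix $\theta_{-i}$ and any randomization used by the seller. Values $L(a)$ and $H(a)$ produce the same run until bidder $i$ is called a second time. So $e_i$ takes the same value $h(a)\in\{0,1\}$ at both. By part 2 of Lemma~\ref{L:pair},
\[
\int d_i\,e_i\,dF_i=\int_A\frac{h(a)}{Q(H(a))}\,da-\int_A\frac{h(a)}{Q(H(a))}\,da=0 .
\]
The integrals are finite, because $\int_A da/Q(H(a))=\int_{H(A)}(\psi-b)\,dF\le1$.

By \eqref{E:identity}, the deviation therefore earns
\[
\E\Big[\sum_i\big(\psi_i(\theta_i)-c_i\big)x_i\,\Big|\,c\Big]\le V^*(c).
\]
The same calculation applies to the rule itself, which attains $V^*(c)$ by Lemma~\ref{L:run}. The protocol is thus credible and optimal.
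\end{proof}

To see why the second call matters, consider a seller whose cost is too high for any sale. She would like to collect fees and keep the good. But a fee is due only after a test, and a test obliges her to sell if the bidder confirms. The pairing makes a test worth exactly as much as an offer to sell to value $H$ at the price $\psi(H)$. She therefore tests only when she wants to serve $H$. She never has to announce her cost, so she has no reserve price to misstate.

\paragraph{Example.} Let there be two bidders, and let the values and the common cost be uniform on $[0,1]$. For $\theta\ge1/2$,
\[
Q(\theta)=\theta(2\theta-1),\qquad \lambda(\theta)=\frac{(2\theta-1)(1+26\theta-32\theta^2)}{24}.
\]
Values between $0.5$ and about $0.849$ owe fees, and higher values are owed rebates. The value $L=0.7$ is paired with $H\approx0.967$. Their offer has headline price $0.771$, fee $0.065$ and fallback price $0.4$. It comes from the low value with probability $0.714$. A test brings in an expected fee of $0.714\times0.065\approx0.046$. With the remaining probability, it forces a sale at $0.771$, a discount of $0.163$ from $\psi(H)\approx0.934$. The expected discount is also about $0.046$.

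\subsection{One Call Is Not Enough}

\citet[Theorem 2]{BSY} rule out static protocols. A protocol with one call per bidder is more flexible, because the order of calls and the messages may depend on earlier replies. The next result shows that this does not help.

\begin{proposition}\label{P:one}
With a common cost, no protocol that has nonnegative transfers and calls each bidder at most once is credible and optimal.
\end{proposition}
The proof is in Appendix~\ref{A:one}. The first bidder to be called cannot be charged when he loses, so his price when he wins must be high. The seller then treats this price as her cost in dealing with the others, and serves them too rarely.

Together, Propositions~\ref{P:main} and~\ref{P:one} show that in the environment of \citet{BSY}, a credible and optimal auction requires exactly two calls per bidder in the worst case.

\section{Auctions without Fees}\label{S:walk}

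The retractable-offer auction requires that a losing bidder can be held to his fee, for example through a deposit. We now ask what happens when he cannot.

\begin{definition}
A protocol \emph{allows walking away} if following it remains a best response for each bidder when he may also refuse the outcome after seeing it. A bidder who refuses gets nothing and pays nothing.
\end{definition}

The definition places no restriction on the sign of transfers. Still, no finite amount of communication can replace the fee when costs are bidder-specific.

\begin{proposition}\label{P:walk}
With bidder-specific costs, no protocol that allows walking away is credible and optimal.
\end{proposition}
The proof is in Appendix~\ref{A:walk}. The result covers every protocol that ends after finitely many calls, even if their number has no uniform bound.

The argument starts from a seller who finds only one bidder worth serving. She can confront him with any imaginary competition, so no such competition may earn more than the best posted price. The right to walk away provides a bound in the opposite direction. Together, the two bounds force the winner to pay the lowest value with which he would have won. Such prices are credible only if the seller learns nothing about the relative likelihood of the values that are still in contention. But then she never finds out which bidder should win.

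\section{Extensions}\label{S:ext}

We now drop regularity and let the seller serve several bidders, each of whom wants one unit. The seller has a private type $s$, independent of the values. Serving a set $Y$ of bidders costs her $C_s(Y)\in[0,\infty]$, where $C_s$ is nondecreasing and $C_s(\emptyset)=0$. An infinite cost means that the set is infeasible.

\begin{definition}
Bidders are \emph{substitutes} if the following holds for every $s$ and all $z'\le z$ in $\R^n$. Whenever $Y$ maximizes $\sum_{i\in Y}z_i-C_s(Y)$, some maximizer for $z'$ contains every $i\in Y$ with $z'_i=z_i$.
\end{definition}

This is the gross substitutes condition of \citet{KC}. It holds for additive costs subject to a capacity or any other matroid constraint. It also holds for additive costs plus a convex cost of the number of units sold \citep[see][]{PL}.

Let $\bar\psi_i$ be the ironed virtual value of \citet{Mye}. Let $X(s,z)$ maximize $\sum_{i\in Y}z_i-C_s(Y)$, with ties broken in favor of the smallest $\sum_{i\in Y}2^i$.

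\begin{proposition}\label{P:ext}
Suppose that bidders are substitutes, and let the $F_i$ be any distributions with continuous positive densities on $[0,1]$. The retractable-offer auction built from $\bar\psi_i$ and $X(s,z)$ is credible and optimal. It has nonnegative transfers and calls each bidder at most twice.
\end{proposition}
The proof is in Appendix~\ref{A:ext}. Substitutability is what lets the seller promise a sale when she tests a bidder. Later retractions lower the scores of others, and this never makes her want to withdraw the promise.

\section{Discussion}\label{S:disc}

We asked how much communication a privately informed seller needs in order to run an optimal auction credibly. The answer depends on which payments can be enforced. If she can pay rebates, a static auction suffices. If she can only charge fees, two calls suffice, and with a common cost two are necessary. If bidders can walk away and costs are bidder-specific, no finite auction works. In particular, the failure of static auctions does not force the seller into a long ascending process. A sealed round followed by one yes-or-no question is enough.

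The auction has costs of its own. Its menus depend on the distributions of values and costs, and it is not strategy-proof. A bidder may lose and still pay. The seller may also have to honor a headline price below her cost, although each test is worthwhile in expectation.

Two questions remain open. First, our proof of Proposition~\ref{P:walk} uses a seller for whom only one bidder is worth serving. We do not know whether the conclusion holds with a common cost. Second, when bidders are complements, the seller may be unable to promise a sale to one of them before hearing from the others. It is then unclear whether rebates can be avoided.

\appendix
\section{Proofs}

\subsection{Proofs for Section~\ref{S:fees}}

\subsubsection{Proof of Lemma~\ref{L:pair}}\label{A:pair}

\begin{proof}
Let $\lambda^+$ and $\lambda^-$ be the positive and negative parts of $\lambda$, and let $\Lambda^\pm(\theta)=\int_0^\theta\lambda^\pm\,dF$. These functions are continuous and nondecreasing. By Lemma~\ref{L:lambda}, $\Lambda^+\ge\Lambda^-$, and they have a common value $K$ at $\theta=1$. For $a\in(0,K)$, define
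\[
L(a)=\min\{\theta:\Lambda^+(\theta)\ge a\},\qquad H(a)=\min\{\theta:\Lambda^-(\theta)\ge a\}.
\]
Then $L\le H$. By continuity, $\Lambda^+(L(a))=\Lambda^-(H(a))=a$, so both maps are strictly increasing.

Since $L(a)\le\theta$ if and only if $a\le\Lambda^+(\theta)$, the map $L$ carries Lebesgue measure on $(0,K)$ to $\lambda^+dF$. Similarly, $H$ carries it to $\lambda^-dF$. Hence
\[
A=\{a\in(0,K):\lambda(L(a))>0>\lambda(H(a))\}
\]
has full measure in $(0,K)$. On $A$ the signs differ, so $L(a)\ne H(a)$, which proves part 1. The sets $L(A)$ and $H(A)$ are Borel, being injective Borel images. They carry all the mass of $\lambda^+dF$ and $\lambda^-dF$, respectively. This proves part 3, and part 2 is the change of variables formula.
\end{proof}

\subsubsection{Proof of Proposition~\ref{P:one}}\label{A:one}

Both impossibility results use the following observation.

\begin{lemma}\label{L:value}
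Suppose that costs are common or bidder-specific. In a credible and optimal protocol, the seller's expected profit $V(c)$ equals $V^*(c)$ at every possible cost $c$.
\end{lemma}
\begin{proof}
Let $\xi(c)$ be the vector of winning probabilities at cost $c$. The seller can safely follow the rule for any other cost $c'$, so
\[
V(c)=\max_{c'}\big\{V(c')+(c'-c)\cdot\xi(c')\big\}.
\]
Thus $V$ is convex and Lipschitz on the segment or cube of possible costs, and its derivative is almost everywhere given by $-\xi$. The same holds for $V^*$ with the optimal winning probabilities. By optimality, the winning probabilities agree almost everywhere, so $V-V^*$ is constant. The constant is zero because $\E V=\E V^*$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:one}]
Suppose that such a protocol exists. Write $c$ for the common cost, $\zeta=(c,\varepsilon)$, and $\rho=\min_i\psi_i^{-1}(0)\in(0,1)$. The optimal allocation depends on the values, so the seller almost surely makes a call. Some bidder, say bidder 1, is then called first on a set $B$ of realizations of $\zeta$ that has positive probability and on which $c<\rho$. Let
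\[
\sigma(y)=\Pr\Big[\max_{j\ne1}\psi_j(\theta_j)>y\Big].
\]
This function is continuous and strictly decreasing on $[0,1]$, with $\sigma(1)=0$.

Let $\mu$ be the message that bidder 1 receives in the protocol, with a dummy value if he is not called. It is independent of $\theta_1$. Define
\[
\ell=\E[t_1\mid\mu,\theta_1,x_1=0],\qquad w=\E[t_1\mid\mu,\theta_1,x_1=1],\qquad \alpha=\E[t_1\mid\zeta,\theta_1,x_1=1].
\]
On $B$, bidder 1 loses with positive probability given almost any $(\zeta,\theta_1)$. He also wins with positive probability if $\psi_1(\theta_1)>c$. So, almost surely on $B$, $\ell$ is well defined, and so are $w$ and $\alpha$ when $\psi_1(\theta_1)>c$.

The run depends on $\theta_1$ only through the bidder's reply. After hearing it, the seller can therefore draw his payment from any of these three conditional distributions. The resulting observation almost surely has an innocent explanation.

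\emph{Step 1: $\ell=0$ almost surely on $B$.} Consider the following deviation at cost 1. The seller draws $\zeta$ from $B$, makes the first call, and gives bidder 1 a losing outcome with mean payment $\ell$. She treats the others as the rule would at $\zeta$, with an imaginary value for bidder 1 drawn from $F_1$ above $1-\eta$. She earns at least $\E[\ell\mid B]-\sigma(\psi_1(1-\eta))$. By Lemma~\ref{L:value}, this is at most $V^*(1)=0$. Letting $\eta\to0$ proves the claim. As transfers are nonnegative, bidder 1 almost surely pays nothing when he loses on $B$.

\emph{Step 2: $\alpha\ge\rho$ almost surely on $B$ when $\psi_1(\theta_1)>c$.} By optimality, almost every value $v<\rho$ of bidder 1 has zero utility and almost surely loses. He thus almost surely pays nothing. Suppose that $w<v$ with positive probability on the event in question. Then, for some $\theta_1$, there is a positive probability of a message after which the reply of $\theta_1$ has a positive chance of winning, $\ell=0$ and $w<v$. Value $v$ gains by giving that reply after such messages, a contradiction. Hence $w\ge\rho$.

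Moreover, $\alpha\ge w$. Otherwise the seller would gain by redrawing the winner's payment from the distribution with mean $w$ whenever $w>\alpha$.

\emph{Step 3: a contradiction.} Draw $(\zeta,\theta_1)$ and $(\zeta',\theta_1')$ independently, conditional on $\zeta,\zeta'\in B$, and let $y=\psi_1(\theta_1)$. Consider the event on which
\[
c<y<c'\quad\text{and}\quad\psi_1(\theta_1')<c'.
\]
It has positive probability, because the cost has no atoms. Let $R$ and $R'$ be the expected payments of the other bidders under the two draws. One of them is served with probability $\sigma(y)$ under the first draw and $\sigma(c')$ under the second.

After the first call, the other bidders have seen nothing. At $(\zeta,\theta_1)$, the seller can treat them as at $(\zeta',\theta_1')$, and sell to bidder 1 at mean price $\alpha$ if none of them is served. At $(\zeta',\theta_1')$, she can treat them as at $(\zeta,\theta_1)$, and let bidder 1 lose. She can make the second draw herself and switch whenever this pays. Credibility therefore requires, almost surely on the event,
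\[
R-\sigma(y)\alpha\ge R'-\sigma(c')\alpha,\qquad R'-\sigma(c')c'\ge R-\sigma(y)c'.
\]
Adding gives $(\sigma(y)-\sigma(c'))(c'-\alpha)\ge0$. Since $y<c'$, it follows that $\alpha\le c'<\rho$. This contradicts Step 2.
\end{proof}

\subsection{Proofs for Section~\ref{S:walk}}\label{A:walk}

\begin{proof}[Proof of Proposition~\ref{P:walk}]
Suppose that such a protocol exists. In Steps 1--4 we fix a bidder $i$ and drop his index. Let $\omega=(c,\varepsilon,\theta_{-i})$, and define his \emph{threshold}
\[
\tau(\omega)=\psi^{-1}\Big(\min\Big\{1,\ c_i+\max\big\{0,\max_{j\ne i}(\psi_j(\theta_j)-c_j)\big\}\Big\}\Big).
\]
By optimality, $x=\one[\theta>\tau]$ almost surely, and the interim utility of value $v$ is $U(v)=\E(v-\tau)^+$. Let $M(k)=\E(\psi(\theta)-k)^+$. Since $\int_p^1\psi\,dF=p(1-F(p))$,
\begin{equation}\label{E:M}
M(\psi(p))=(p-\psi(p))(1-F(p)).
\end{equation}

\emph{Step 1: losers pay nothing.} Refusing is not profitable, so $t\le\theta x$ almost surely. Value zero has zero utility. He could imitate any value and refuse unless $t<0$, so $t\ge0$ almost surely. Hence $t=0$ almost surely when $x=0$.

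\emph{Step 2: revenue at each threshold.} A \emph{plan} is a possibly random way of dealing with bidder $i$ alone, such that his observation almost surely has an innocent explanation. Each $\omega$ defines a plan, in which the seller follows the rule against imaginary rivals. We claim that every plan satisfies
\begin{equation}\label{E:plan}
\E[t-kx]\le M(k)\qquad\text{for all }k\in[0,1].
\end{equation}
With positive probability $c_j>1$, in which case bidder $j$ should not be served. So, by Fubini's theorem and Step 1, each $j\ne i$ has a plan under which he almost surely loses and pays nothing. The seller with $c_i=k$ and $c_j=\bar c$ for all $j\ne i$ can safely combine these plans with any plan for $i$. By Lemma~\ref{L:value}, she earns at most $V^*(c)=M(k)$. This proves \eqref{E:plan}.

Apply \eqref{E:plan} to the plan $\omega$, with $k=\psi(\tau)$. By \eqref{E:M}, $\E[t\mid\omega]\le\tau(1-F(\tau))$ almost surely. Optimality gives $\E t=\E[\psi(\theta)x]=\E[\tau(1-F(\tau))]$. Therefore
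\begin{equation}\label{E:rev}
\E[t\mid\omega]=\tau(1-F(\tau))\quad\text{almost surely.}
\end{equation}

\emph{Step 3: the winner pays his threshold.} Fix $v\in(0,1)$, and let
\[
D(\theta)=\E\big[(t-\tau x)\one[\tau<v]\,\big|\,\theta\big].
\]
By \eqref{E:rev}, $\int D\,dF=0$.

For almost every $\theta\le v$, the variable $t-\tau x$ vanishes almost surely outside $\{\tau<v\}$. Hence $D(\theta)=\E[t-\tau x\mid\theta]=0$, by the formula for interim utility.

Now let $\theta>v$. Value $v$ could imitate $\theta$ and refuse unless he wins at a price below $v$. So $U(v)\ge\E[(v-t)^+x\mid\theta]$. For almost every such $\theta$, we have $x=1$ almost surely on $\{\tau<v\}$, and therefore
\[
D(\theta)=U(v)-\E\big[(v-t)\one[\tau<v]\,\big|\,\theta\big]\ge\E\big[(v-t)^+x-(v-t)\one[\tau<v]\,\big|\,\theta\big]\ge0 .
\]
The last integrand is nonnegative, and it must vanish because $\int D\,dF=0$. Thus, almost surely, $t\le v$ on $\{\tau<v<\theta\}$ and $t\ge v$ on $\{v\le\tau<\theta\}$. Letting $v$ range over the rationals gives $t=\tau x$ almost surely.

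\emph{Step 4: thresholds are optimal prices at every history.} Let the history $h_m$ consist of $c$, $\varepsilon$ and the first $m$ calls, or all calls if there are fewer. Each reply is a function of one bidder's value and the preceding history. By induction, values are independent given $h_m$, and a call changes only the distribution of the value of the bidder who replies.

Let $S(p)=\Pr[\theta>p\mid h_m]$. Draw $\theta'_{-i}$ independently from the distribution of $\theta_{-i}$ given $h_m$, and let $\tau'$ be the resulting threshold. We claim that, almost surely,
\begin{equation}\label{E:post}
(\tau-\psi(\tau))S(\tau)\ge(\tau'-\psi(\tau))S(\tau').
\end{equation}
Given $\omega$, consider the following plan. The seller simulates $m$ calls and draws $\theta'_{-i}$. She continues with $\theta'_{-i}$ in place of $\theta_{-i}$ if \eqref{E:post} fails, and with $\theta_{-i}$ otherwise. By conditional independence, $(h_m,\theta,\theta'_{-i})$ has the same distribution as $(h_m,\theta,\theta_{-i})$. So this is a valid plan for almost every $\omega$, and Step 3 applies to either continuation.

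Averaged over $\omega$, the plan's value of $t-\psi(\tau)x$ is the expectation of the larger side of \eqref{E:post}. By \eqref{E:plan} and \eqref{E:M}, this is at most
\[
\E\big[(\tau-\psi(\tau))(1-F(\tau))\big]=\E\big[(\tau-\psi(\tau))S(\tau)\big],
\]
the expectation of the left side. This proves \eqref{E:post}.

\emph{Step 5: the seller cannot rank two bidders.} Consider costs with $c_1,c_2<1$ and $c_j>1$ for all $j\ge3$. For $i=1,2$, define the open interval
\[
J_i=\big\{\theta_i:0<\psi_i(\theta_i)-c_i<1-\max\{c_1,c_2\}\big\}.
\]
Bidder 1's threshold is an increasing bijection from $\theta_2\in J_2$ to $J_1$, and symmetrically for bidder 2. Let $E$ be the event that costs have this form, $\theta_1\in J_1$ and $\theta_2\in J_2$. It has positive probability. We show by induction on $m$ that, almost surely on $E$, for $i=1,2$ there is $\kappa_i>0$ with
\begin{equation}\label{E:inv}
\Pr[\theta_i>p\mid h_m]=\kappa_i\,(1-F_i(p))\qquad\text{for all }p\in J_i .
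\end{equation}
This is clear for $m=0$. For the inductive step, only a call to bidder 1 or 2 matters. Suppose that call $m+1$ goes to bidder 1, and drop his index. Bidder 2's distribution is unchanged. So, given $h_{m+1}$, bidder 1's threshold has positive probability of lying in any open subinterval of $J_1$.

Apply \eqref{E:post} at $h_{m+1}$. There is a dense set $Z\subset J_1$ such that each $\tau\in Z$ satisfies the inequality for a dense set of $\tau'\in J_1$. Since $S$ is right-continuous, the inequality then holds for all $\tau'\in J_1$. Define the convex function
\[
\Pi(k)=\sup_{p\in J_1}(p-k)S(p).
\]
For $\tau\in Z$, we have $\Pi(\psi(\tau))=(\tau-\psi(\tau))S(\tau)$, and $-S(\tau)$ is a subgradient of $\Pi$ at $\psi(\tau)$. Let $\tau\in Z$ decrease to an arbitrary $p\in J_1$. We obtain $\Pi(\psi(p))=(p-\psi(p))S(p)$, and the right derivative of $\Pi$ at $\psi(p)$ is $-S(p)$.

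As $p-\psi(p)$ is positive and continuous, $S$ is continuous on $J_1$. Hence $\Pi$ is continuously differentiable on $\psi(J_1)$ and solves
\[
\Pi'(k)=-\frac{\Pi(k)}{\psi^{-1}(k)-k}.
\]
By \eqref{E:M}, the positive function $M$ solves the same linear equation. So $\Pi=\kappa M$ and $S=\kappa(1-F)$ on $J_1$, for some $\kappa\ge0$. Almost surely on $E$, the event $\theta_1\in J_1$ has positive probability given $h_{m+1}$, so $\kappa>0$. This proves \eqref{E:inv}.

The protocol ends after finitely many calls. For some $m$, it therefore ends within $m$ calls on a part of $E$ that has positive probability. There, $h_m$ determines the allocation. But by \eqref{E:inv} and conditional independence, each of bidders 1 and 2 is the unique optimal winner with positive probability given $h_m$. This contradicts optimality.
\end{proof}

\subsection{Proofs for Section~\ref{S:ext}}\label{A:ext}

\begin{proof}[Proof of Proposition~\ref{P:ext}]
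We use the following properties of ironing \citep[Section 6]{Mye}. The function $\bar\psi$ is continuous, nondecreasing and at most 1. The function $\Psi(\theta)=\int_0^\theta(\psi-\bar\psi)\,dF$ is nonnegative and vanishes at 0 and 1. Finally, $\bar\psi$ is constant on every interval on which $\Psi>0$.

For any nondecreasing $Q$, integration by parts gives
\[
\int\psi Q\,dF=\int\bar\psi Q\,dF-\int\Psi\,dQ\le\int\bar\psi Q\,dF .
\]
So no protocol earns more than $\E\max_Y\{\sum_{i\in Y}\bar\psi_i(\theta_i)-C_s(Y)\}$. Also, $\E\bar\psi=\E\psi=0$, so $\bar\psi(0)\le0$. It remains to check (X1)--(X3) and Lemma~\ref{L:lambda}.

For all small $\eta>0$, the set $X(s,z)$ is the unique maximizer at the perturbed scores $z_i-\eta2^i$. When comparing two score vectors, take $\eta$ small enough for both. Removing a bidder with $z_i\le0$ strictly improves the perturbed objective, since $C_s$ is nondecreasing. Raising $z_i$ adds the same amount to every set that contains $i$ and nothing to the others. These two facts give (X1). Substitutability at the perturbed scores gives (X2). Lowering the scores of unselected bidders leaves the objective of $X(s,z)$ unchanged and weakly lowers that of every other set, which gives (X3).

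Define $Q$, $U$ and $T$ from $X(s,\bar\psi(\theta))$, and let $\lambda=T-\bar\psi Q$. The function $Q$ depends on $\theta$ only through $\bar\psi(\theta)$, so it is constant on every interval on which $\Psi>0$. Hence $\int\Psi\,dQ=0$, and
\[
\int_0^\theta\lambda\,dF=(1-F(\theta))U(\theta)+\int_0^\theta Q\,d\Psi=(1-F(\theta))U(\theta)+Q(\theta)\Psi(\theta).
\]
This is nonnegative and vanishes at $\theta=1$, as Lemma~\ref{L:lambda} requires.

Lemmas~\ref{L:pair} and~\ref{L:run} now hold with the same proofs. So do the parts of Proposition~\ref{P:main} on nonnegative transfers and on incentives. Every safe deviation earns
\[
\E\Big[\sum_i\bar\psi_i(\theta_i)x_i-C_s(\{i:x_i=1\})\,\Big|\,s\Big].
\]
The rule maximizes the expression inside the expectation at every profile. It is therefore credible and attains the upper bound above.
\end{proof}

\end{document}
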